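\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remarkk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ra}{\mathcal R_a(\mu,\nu)}

\begin{document}

\title[Causal Monge problems and their relaxation]{Causal Monge problems and the exact range of their Kantorovich relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small We consider causal transport from the Wiener measure, with a cost that integrates a convex function of the speed of the displacement. The Monge and Monge--Kantorovich problems have the same value for every target if and only if this function grows at least quadratically and is doubling. If either condition fails, the gap can be infinite. We also settle the question for all Sobolev costs and all their moments, the endpoints included. The positive results follow from an approximation theorem: every causal plan of finite energy becomes deterministic after a perturbation of the noise which is almost surely small, keeps both marginals, and nearly preserves a uniform bound on the drift.}

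\section*{}
Let $\mu$ be the Wiener measure on $W=C([0,1],\mathbb R^d)$, and let $\nu$ be the law of a weak solution to
\begin{equation}\label{sde}
dX_t=dB_t+v_t(X)\,dt,\qquad X_0=0.
\end{equation}
For a bounded predictable drift $v$, Lassalle (\cite{L}, Theorem~4) proved that the law of $(B,X)$ is the unique minimizer of the squared Cameron--Martin distance over the set $\Pi_c(\mu,\nu)$ of \textit{causal transference plans}. He also proved that (\ref{sde}) has a unique strong solution exactly when this minimizer comes from the set $\Ra$ of \textit{adapted maps} sending $\mu$ to $\nu$. By Tsirelson's example \cite{T1} this may fail, and the theorem then gives no information on the value of the causal Monge problem.

We determine when the two problems have the same value. For a convex function $\Psi$, set $c_\Psi(x,y)=\int_0^1\Psi(|u_t|)\,dt$ if $y-x=\int_0^\cdot u_t\,dt$, and $c_\Psi=\infty$ otherwise. Define
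$$P_\Psi(\nu)=\inf_{\gamma\in\Pi_c(\mu,\nu)}\int c_\Psi\,d\gamma,\qquad
P^M_\Psi(\nu)=\inf_{U\in\Ra}\int c_\Psi(x,U(x))\,d\mu(x).$$
Our main result, Theorem~\ref{main}, states that \textit{$P^M_\Psi(\nu)=P_\Psi(\nu)$ for all $\nu$ if and only if, for some constant $C$ and all $s\ge0$,}
\begin{align}
s^2&\le C(1+\Psi(s)),\tag{Q}\\
\Psi(2s)&\le C(1+\Psi(s)).\tag{D}
\end{align}
The cost $\Psi(s)=s^2$ of \cite{L} lies on the boundary of this range. For $\Psi(s)=s^p$ with $1\le p<2$, and for $\Psi(s)=e^s-1$, there is a target of finite Kantorovich cost to which adapted maps exist, but all have infinite cost. Nevertheless, if $|v|\le M$, then for every $\eps>0$ the law $\nu$ is exactly that of a Brownian motion plus a drift adapted to it and bounded by $M+\eps$.

Without causality, the two values agree for continuous costs and atomless sources \cite{P}. Beiglb\"ock and Lacker \cite{BL} proved a causal analogue in finite discrete time; see \cite{BPS} for the bicausal case. Their continuous time approximation does not keep the second marginal, and they ask to what extent the equality of values survives. Building on \cite{E}, Cont and Lim \cite{CL} obtained the weak density of bicausal maps between laws of regular, strongly solvable equations. Weak density does not control $c_\Psi$, which is not continuous on $W\times W$. The entropy formula behind \cite{L} is due to F\"ollmer \cite{F}, and its relation to the invertibility of adapted shifts to \"Ust\"unel \cite{U}. The realization of a given law by a shift is surveyed in \cite{FUZ}.

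The paper has two parts. The first (Sections~\ref{s1} and~\ref{s2}) proves Theorem~\ref{approx}, which approximates an arbitrary causal plan of finite energy by an adapted map, with an almost sure bound on the error. It borrows three ideas: the simulation of conditional laws by independent uniform variables, as in \cite{BL}; a rapidly converging scheme in the spirit of Vershik's lacunary isomorphism theorem \cite{V}; and the concealment of a drift by filtering, as in \cite{RSW}.

The second part (Sections~\ref{s3} and~\ref{s4}) shows that both conditions are necessary, and concludes. The obstruction to slow growth comes from the work of Tsirelson \cite{T2}, and of Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY}, on Walsh's Brownian motion. The obstruction to fast growth is a version of the example of \cite{T1} which withstands perturbations.

\section{Preliminaries and notation}\label{s1}

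\subsection{Framework}
A plan belongs to $\Pi_c(\mu,\nu)$ if and only if it is the law of a pair $(B,X)$, where $X$ has law $\nu$ and $B$ is a Brownian motion for the filtration of the pair (\cite{L}, Section~4). The set $\Ra$ consists of the maps $U:W\to W$ with $U_\star\mu=\nu$ which are adapted to the augmented filtration $(\cF_t)$ of $(W,\mu)$.

All filtrations are completed. Probability spaces are enlarged by independent uniform variables whenever needed. For a path $x$ and $I=(s,t]$, we write $x(I)=x_t-x_s$. The path $t\mapsto\int_0^tu_s\,ds$ is denoted by $\int u$.

The \textit{projection} $\hat u$ of an integrable process $u$ on a filtration is its conditional expectation, under $dt\otimes P$, given the predictable sigma-field. We use the innovation theorem: if $X=B+\int u$ in a filtration for which $B$ is a Brownian motion, and $\hat u$ is the projection of $u$ on the filtration of $X$, then $X-\int\hat u$ is a Brownian motion for the latter.

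A \textit{drift of $\nu$} is a predictable process $v$ on $W$ such that, under $\nu$, $V(y)=y-\int v(y)$ is a Brownian motion for the canonical filtration. It is unique if it exists. In that case the law $\gamma_\nu$ of $(V(y),y)$ is causal, and it is the joint law of every weak solution $(B,X)$ of (\ref{sde}) with $X$ of law $\nu$. Hence $\gamma_\nu$ comes from a map in $\Ra$ if and only if (\ref{sde}) has a strong solution of law $\nu$. By Girsanov's theorem, every $\nu\ll\mu$ has a drift, and $\int_0^1|v_t|^2dt<\infty$ $\nu$-a.s.

\subsection{Costs}
A \textit{Young function} is a convex lower semicontinuous map $\Psi:[0,\infty)\to[0,\infty]$ with $\Psi(0)=0$, finite near $0$ and not identically zero. It grows at least linearly, and it is finite under (D). Its Luxemburg norm is
$$\|f\|_\Psi=\inf\Big\{\lambda>0:\int_0^1\Psi(|f_t|/\lambda)\,dt\le1\Big\}.$$
If $y-x=\int u$, we set $d_\Psi(x,y)=\|u\|_\Psi$ and $d_p(x,y)=\|u\|_{L^p}$. Otherwise these distances are infinite.

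Under (Q), there is $\kappa\ge1$ such that
\begin{equation}\label{norms}
\kappa^{-1}\|f\|_{L^2}\le\|f\|_\Psi\le\kappa\|f\|_{L^\infty}.
\end{equation}
Under (D), $\|f\|_\Psi<\infty$ implies $\int_0^1\Psi(\lambda|f_t|)\,dt<\infty$ for all $\lambda$. So dominated convergence holds for the norm: if $|f_n|\le|f|$ and $f_n\to0$ in measure, then $\|f_n\|_\Psi\to0$. In particular, $t\mapsto\|f1_{(0,t]}\|_\Psi$ is continuous.

The Kantorovich problem is solved by a standard projection argument; compare Lemma~5 of \cite{L}, and \cite{ABZ}.

\begin{lemma}\label{jensen}
Let $(B,X)$ have a law in $\Pi_c(\mu,\nu)$ of finite $c_\Psi$-cost, and write $X-B=\int u$. Then $\nu$ has a drift $v$, and $v(X)$ is the projection of $u$ on the filtration of $X$. The plan $\gamma_\nu$ is optimal, so that
$$P_\Psi(\nu)=E_\nu\int_0^1\Psi(|v_t|)\,dt.$$
If $\Psi$ is finite and strictly convex, $\gamma_\nu$ is the only optimal plan.
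\end{lemma}
\begin{proof}
The process $u$ is integrable, so the innovation theorem gives the first claim. By Jensen's inequality, $\gamma_\nu$ costs no more than the given plan. In the strictly convex case, equality forces $u=v(X)$, that is, $B=V(X)$.
\end{proof}

\section{Approximation of causal transference plans by adapted maps}\label{s2}

In this section $\Psi$ satisfies (Q) and (D), and $\|\cdot\|=\|\cdot\|_\Psi$. Proposition~\ref{seed} reduces the randomness in the drift, beyond that of $X$, to countably many independent variables. Proposition~\ref{strong} adds further variables, after which $X$ is determined by these variables and the noise. Lemma~\ref{hide} extracts all the variables from a slightly perturbed noise. The process $X$ is never modified, so its law is kept exactly.

\subsection{Seeded representations}

\begin{definition}\label{defseed}
A seeded representation of a continuous process $X$ consists of a countable family $\xi=(\xi_i)$ of independent $[0,1]$-valued variables (the seeds), deterministic dates $t_i\in(0,1]$, and a process $v$ (the drift) with $\|v\|<\infty$ a.s., such that
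\begin{enumerate}[(i)]
\item $v$ is predictable for $\cG_t=\sigma(X_{\cdot\wedge t};\ \xi_i,\ t_i\le t)$;
\item the noise $X-\int v$ is a Brownian motion for $\cG_t\vee\sigma(\xi)$.
\end{enumerate}
It is strong if each $X_t$ is a.s.\ a function of the noise up to time $t$ and of the seeds dated at most $t$.
\end{definition}

By (ii), the noise is independent of the seeds. Let $\mathbb D$ be the set of dyadic numbers in $(0,1]$.

\begin{lemma}\label{dyadic}
Let $Z$ be continuous, nondecreasing and adapted, with $Z_0=0$, and let $b>0$. There is a $\mathbb D$-valued stopping time $T$ such that, a.s., $Z_T\le2b$, and $Z_T>b$ on $\{T<1\}$.
\end{lemma}
\begin{proof}
For $j\ge1$, let $\sigma_j=1\wedge\inf\{t:Z_t\ge(2-2^{-j})b\}$. On $\{\sigma_j<1\}$ we have $\sigma_j<\sigma_{j+1}$. Round $\sigma_j$ up to a dyadic grid so fine that the resulting stopping time satisfies $P(\bar\sigma_j>\sigma_{j+1})\le2^{-j}$. Almost surely some $j$ has $\bar\sigma_j\le\sigma_{j+1}$. Then $T=\inf_i\bar\sigma_i$ is attained at an index $i\le j$, and $\sigma_1\le T\le\sigma_{j+1}$.
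\end{proof}

\begin{proposition}\label{seed}
Let $(B,X)$ have a causal law, with $X-B=\int u$ and $\|u\|<\infty$ a.s. For every $\eps>0$, $X$ has a seeded representation whose drift satisfies $\|v-u\|\le\eps$ a.s. If $|u|\le M$ for a constant $M$, then also $|v|\le M$.
\end{proposition}
\begin{proof}
Let $(\cA_t)$ be the filtration of $(B,X)$, and take $u$ predictable. A \textit{schedule} is an a.s.\ finite random set $N\subset\mathbb D$ with $\{q\in N\}\in\cA_q$ for all $q$. Its \textit{marks} are $m_q=B_{\cdot\wedge q}$ for $q\in N$, and $m_q=\partial$, an extra point, otherwise. Its filtration is
$$\cG^N_t=\sigma(X_{\cdot\wedge t};\ m_q,\ q\le t)\subset\cA_t.$$
The sigma-fields $\cG^N_q$ and $\cA_q$ have the same trace on $\{q\in N\}$. Hence every $\cA$-stopping time with values in $N$ is a $\cG^N$-stopping time.

\textit{Step 1: choice of a schedule.} Fix $\delta_k\in(0,1)$ with $6\sum_k\delta_k\le\eps$. Starting from $T_0=0$ and $N_0=\emptyset$, we construct increasing schedules $N_k$ whose largest points $T_k$ are stopping times. At stage $k$, write $T=T_{k-1}$ and $\delta=\delta_k$.

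By truncation and dominated convergence, there is a bounded elementary predictable process $a$, based on a dyadic grid $\Gamma$, such that $P(\|u-a\|>\delta^2)\le\delta$. Lemma~\ref{dyadic} gives a dyadic stopping time $\rho\ge T$ with $P(\rho<1)\le\delta$, such that $e=(u-a)1_{(T,\rho]}$ satisfies $\|e\|\le2\delta^2$. Put
$$N'_k=N_{k-1}\cup(\Gamma\cap(T,\rho])\cup\{\rho\}.$$
The process $a1_{(T,\rho]}$ is $\cG^{N_k'}$-predictable, since its value is read from $X$ and the latest mark. Let $\hat e$ be the projection of $e$ on $\cG^{N'_k}$; it vanishes outside $(T,\rho]$. By convexity,
$$E\int_0^1\Psi\Big(\frac{|\hat e_t|}{2\delta}\Big)dt\le\delta\,E\int_0^1\Psi\Big(\frac{|e_t|}{2\delta^2}\Big)dt\le\delta,$$
so that $P(\|\hat e\|>2\delta)\le\delta$. Lemma~\ref{dyadic}, applied in $\cG^{N'_k}$, gives a dyadic stopping time $\rho'\ge T$ with $P(\rho'<1)\le\delta$ and $\|\hat e1_{(0,\rho']}\|\le4\delta$. Set
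$$T_k=\rho\wedge\rho',\qquad N_k=(N'_k\cap(0,T_k])\cup\{T_k\},\qquad v=a+\hat e\ \text{ on }(T_{k-1},T_k].$$
On this interval $v-u=\hat e-e$ has norm at most $6\delta_k$. Also $v$ is a conditional expectation of $u$ there, so it inherits the bound $M$.

Since $P(T_k<1)\le2\delta_k$, almost surely $T_k=1$ for large $k$. Thus $N=\bigcup_kN_k$ is a schedule, $v$ is defined on $(0,1]$, and $\|v-u\|\le\eps$.

\textit{Step 2: $\beta=X-\int v$ is a $\cG^N$-Brownian motion.} The schedules $N$ and $N'_k$ agree strictly before $T_k$, and $T_{k-1},T_k$ are stopping times for both filtrations. A process vanishing outside $(T_{k-1},T_k]$ is therefore predictable for one of them if and only if it is predictable for the other. It follows that $v$ is $\cG^N$-predictable. Moreover, for every bounded $\cG^N$-predictable $H$,
$$E\int_{T_{k-1}}^{T_k}H\,d\beta=E\int_{T_{k-1}}^{T_k}H\,dB+E\int_{T_{k-1}}^{T_k}H(e-\hat e)\,dt=0.$$
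So $\beta$ is a continuous local martingale, and L\'evy's theorem applies.

\textit{Step 3: the seeds.} Take uniform variables $(\vartheta_q)_{q\in\mathbb D}$, independent of each other and of $(B,X)$. Put $\cH_t=\cG^N_t\vee\sigma(\vartheta_q,\ q\le t)$ and $Z_q=(X_{\cdot\wedge q},(m_r)_{r<q})$. The randomized conditional quantile transform gives a uniform variable $\xi_q$, which is a function of $(Z_q,m_q,\vartheta_q)$ and is independent of $Z_q$, and a Borel map $F_q$ with $m_q=F_q(\xi_q,Z_q)$ a.s. We give $\xi_q$ the date $q$.

The variable $\xi_q$ is $\cH_q$-measurable and independent of $\cH_{q-}$, while $\beta$ is a continuous $\cH$-Brownian motion. Given $s<q_1<\dots<q_n$, list in turn the increments of $\beta$ on $[s,q_1]$, the seed $\xi_{q_1}$, the increments on $[q_1,q_2]$, and so on up to time $1$. Each item is independent of the sigma-field generated by $\cH_s$ and the preceding items. Hence the seeds are independent, and the increments of $\beta$ after $s$ are independent of $\cH_s\vee\sigma(\xi)$.

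Finally, suppose the first $j$ points of $N$ and their marks are known. Evaluate $F_q$ using these marks, with $\partial$ in all other places. The next point of $N$ is the least later $q$ at which the result differs from $\partial$, and the result is its mark. As $N$ is finite, $\cG^N_t\subset\sigma(X_{\cdot\wedge t};\ \xi_q,\ q\le t)$. Both conditions of Definition~\ref{defseed} follow.
\end{proof}

\subsection{Strong representations}
At each step of the next proof a coin is tossed. With a small fixed probability, the drift is replaced by one extremely close to a Lipschitz drift. Otherwise it is moved slightly in the opposite direction. The large corrections of different steps are made on disjoint sets, which keeps the supremum under control.

\begin{proposition}\label{strong}
If $X$ has a seeded representation with drift $v$, then for every $\eps>0$ it has a strong one whose drift satisfies $\|u-v\|\le\eps$ a.s. If $|v|\le M$, one can also require $|u|\le M+\eps$.
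\end{proposition}
\begin{proof}
Using the given seeds $(\xi_i)_{i\in I}$, define
$$\Xi_t=\big(t,\ X_{\cdot\wedge t},\ ((t-t_i)^+\xi_i)_{i\in I}\big).$$
This is a continuous adapted process in the Polish space $\Lambda=[0,1]\times W\times[0,1]^I$. It generates the predictable sigma-field, so we may write $v_t=\mathbf v(\Xi_t)$ with $\mathbf v$ Borel. We identify $S\subset\Lambda$ with the predictable set $\{\Xi\in S\}$, and measure it with $dt\otimes P$.

Fix $\alpha\in(0,1/6]$; in the bounded case, require $6\alpha(2M+\eps)\le\eps/2$. Let $\delta_1=\eps/(6\kappa)$. The later $\delta_k$ will satisfy $\delta_{k+1}\le\delta_k/2$. We construct seeded representations with additional seeds $\zeta_1,\dots,\zeta_k$ and drifts $u^k$, together with compact sets $S_k\subset\Lambda$, such that
\begin{enumerate}[(a)]
\item $u^k=v$ outside $S_k$;
\item on $S_k$, $u^k$ coincides with a continuous adapted process;
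\item in the bounded case, $|u^k|\le R_k:=M+\eps/2+\delta_1+\dots+\delta_k\le M+\eps$.
\end{enumerate}
Adaptedness refers to the filtration $\cG$ of the current representation. We start from $u^0=v$ and $S_0=\emptyset$.

Properties (a) and (b) persist if we add to $S_k$ a disjoint compact set on which $\mathbf v$ is continuous. Indeed, extend this restriction of $\mathbf v$ by Tietze's theorem, and glue the two continuous processes with an Urysohn function of $\Xi$. By Lusin's theorem, the complement of the enlarged set can have arbitrarily small measure.

\textit{Step 1: a Lipschitz drift.} Write $u=u^{k-1}$, $B=X-\int u$ and $\delta=\delta_k$. Enlarge $S_{k-1}$ as above to a set $S$ for which $\|v1_{S^c}\|$ is small in probability. Let $\bar u$ be the continuous process in (b), projected on the ball of radius $R_{k-1}$ in the bounded case. As $n\to\infty$, the process $(1-n\,\mathrm{dist}(\Xi,S))^+\bar u$ converges in norm to $u1_S$, a.s. Substituting it for $\bar u$, we may assume that $\bar u=u$ on $S$ and that, with probability at least $1-\delta$,
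\begin{equation}\label{g1}
\|\bar u-u\|\le\delta.
\end{equation}

Take a continuous partition of unity $(\theta_j)_{0\le j<n}$ on $[0,1]$, with $\theta_j$ supported in $[j/n,(j+2)/n]$. Approximate $\bar u_{j/n}$ in probability by a bounded Lipschitz function $\phi_j$ of $X_{\cdot\wedge j/n}$ and of the seeds dated at most $j/n$. Put $w_t=\sum_j\theta_j(t)\phi_j$. For suitable choices, with probability at least $1-\delta$,
\begin{equation}\label{g2}
\sup_t|w_t-\bar u_t|\le\delta.
\end{equation}
For fixed seeds, $w=w^k(X)$ is a nonanticipative functional of the path, with a deterministic Lipschitz constant $L_k$ for the uniform norm. Set $\delta_{k+1}=\frac12\delta e^{-L_k}$. Let $\tilde w_t$ be the point nearest to $w_t$ in the closed ball of centre $\bar u_t$ and radius $\delta$. This process is continuous and adapted.

Now choose a compact set $S'$, disjoint from $S$, on which $\mathbf v$ is continuous, and a date $\tau_k\in(0,2^{-k})$. Put $S_k=S\cup S'$. We make these choices so that, with probability at least $1-\delta$,
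\begin{equation}\label{g3}
\int_0^1|\tilde w_t-u_t|\,1_{\{t\le2\tau_k\ \text{or}\ \Xi_t\notin S_k\}}\,dt\le\delta e^{-L_k}.
\end{equation}

\textit{Step 2: the coin.} Let $\chi^1,\chi^2$ be continuous functions with values in $[0,1]$. We take $\chi^1=0$ on $[0,\tau_k]$ and $\chi^1=1$ on $[2\tau_k,1]$, and we take $\chi^2=1$ on $[0,2\kappa\delta]$ and $\chi^2=0$ on $[3\kappa\delta,\infty)$. Define
$$\chi_t=\chi^1(t)\,\chi^2\big(\|(\tilde w-u)1_{(0,t]}\|\big),\qquad h=\chi\,(\tilde w-u)\,1_{S_k}.$$
The process $\chi$ is continuous and adapted. Almost surely $\|h\|\le3\kappa\delta$, and so $\|h\|_{L^2}\le3\kappa^2\delta$.

Let $\varphi(x)=\min(1,(3-x/\alpha)^+)$, and solve
$$d\pi_t=\pi_t\,\varphi(\pi_t)\,h_t\cdot dB_t,\qquad\pi_0=\alpha.$$
The coefficient $x\varphi(x)$ is Lipschitz and vanishes at $0$ and $3\alpha$. So $\pi$ is $\cG$-adapted, stays in $[0,3\alpha]$, and is a martingale for the larger filtration of Definition~\ref{defseed}(ii). By Doob's inequality, with probability at least $1-81\kappa^4\delta^2$,
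\begin{equation}\label{g4}
\sup_t\pi_t\le2\alpha.
\end{equation}

Using a new uniform variable, let $\zeta_k\in\{0,1\}$ equal $1$ with conditional probability $\pi_1$, given $X$ and all previous seeds. Give it the date $\tau_k$. Conditioning on $\zeta_k=1$ or on $\zeta_k=0$ changes the measure by the density process $\pi_t/\alpha$ or $(1-\pi_t)/(1-\alpha)$, respectively. Both start from $1$, so $\zeta_k$ is independent of the previous seeds, and $P(\zeta_k=1)=\alpha$. Set
$$u^k=u+\lambda h,\qquad\lambda_t=\varphi(\pi_t)\,\frac{\zeta_k-\pi_t}{1-\pi_t}.$$
By Girsanov's theorem, $X-\int u^k$ is a Brownian motion under each of the two conditional measures. Since $h=0$ up to time $\tau_k$, we have a new seeded representation. Moreover $\lambda\in[-6\alpha,1]$, so
\begin{equation}\label{incr}
\|u^k-u^{k-1}\|\le3\kappa\delta_k\quad\text{a.s.}
\end{equation}

Property (a) is clear. Property (b) holds because $\lambda\chi$ and $\tilde w$ are continuous and adapted, and $u$ coincides on $S_k$ with such a process. For (c), note that $|u^k-u|\le\delta$ on $S$. On $S'$ we have $u^k=v+\lambda\chi(\tilde w-v)$, where $|\tilde w|\le R_k$. If $\lambda\ge0$, this is a convex combination of $v$ and $\tilde w$. If $\lambda<0$, its modulus is at most $M+6\alpha(2M+\eps)\le R_k$.

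\textit{Step 3: the limit.} By (\ref{incr}), $u^k$ converges in norm to a process $u^\infty$ with $\|u^\infty-v\|\le\eps$, and $|u^\infty|\le M+\eps$ in the bounded case. For $n\ge k$, the increments of $X-\int u^n$ after $s$ are Brownian and independent of $(X_{\cdot\wedge s},\xi,\zeta_1,\dots,\zeta_k)$. Letting $n$ and then $k$ tend to infinity, we obtain a seeded representation with noise $B^\infty=X-\int u^\infty$. It remains to show that it is strong.

By the Borel--Cantelli lemma, a.s.\ (\ref{g1})--(\ref{g4}) hold for all large $k$. For such $k$, suppose that $\zeta_k=1$. Then $\tilde w=w$ and $\lambda=1$. Also $\|\tilde w-u^{k-1}\|\le2\kappa\delta_k$ by (\ref{norms}), so $\chi=1$ on $[2\tau_k,1]$. From (\ref{g3}) and (\ref{incr}),
$$\int_0^1|u^\infty_t-w^k_t(X)|\,dt\le\delta_ke^{-L_k}+3\kappa^2\sum_{j>k}\delta_j\le4\kappa^2\delta_ke^{-L_k}.$$
Let $Y^k$ solve $Y^k=B^\infty+\int w^k(Y^k)$ pathwise. By Gronwall's lemma, $\sup_t|X_t-Y^k_t|\le4\kappa^2\delta_k$. Almost surely infinitely many $\zeta_k$ equal $1$, so
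$$X_t=\lim_{k\to\infty,\ \zeta_k=1}Y^k_t.$$
Each $Y^k_t$ depends only on $B^\infty_{\cdot\wedge t}$ and on the seeds dated at most $t$. Since $\tau_k\to0$, the same holds for the limit when $t>0$.
\end{proof}

\subsection{Removing the seeds}

\begin{lemma}\label{hide}
Let $x$ be the canonical process of $(W,\mu)$, and let $\eps>0$. There are an adapted process $\beta=x+\int a$ of law $\mu$, with $|a|\le\eps$, and $\cF_{2^{-n}}$-measurable uniform variables $\xi_n$, such that $\beta,\xi_0,\xi_1,\dots$ are independent.
\end{lemma}
\begin{proof}
We modify only the first coordinate, separately on each interval $(2^{-n-1},2^{-n}]$. So it suffices to construct $\beta$, and one uniform variable independent of it, from a real Brownian motion $x$ on an interval $[0,T]$.

Let $r_n=2^{-n}T$, $J_n=(r_{n+1},r_n]$ and $\theta_n=x(J_n)/(\eps|J_n|)$. Put $b=\eps\{\theta_{n+1}\}$ on $J_n$, where braces denote the fractional part, and put $Y=x-\int b$. Under an equivalent measure $Q$, the process $Y$ is a Brownian motion for the filtration of $x$. We follow Tsirelson's argument. Modulo $1$, we have $\theta_n=\theta_{n+1}+Y(J_n)/(\eps|J_n|)$. Thus, for an integer $k\ne0$,
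$$\Big|E_Q\big[e^{2\pi ik\theta_0}\,\big|\,Y_t-Y_{r_n},\ t\ge r_n\big]\Big|=\big|E_Qe^{2\pi ik\theta_n}\big|\le e^{-2\pi^2k^2/(\eps^2|J_n|)}.$$
Letting $n\to\infty$, we see that under $Q$ the variable $\{\theta_0\}$ is uniform and independent of $Y$. Under $\mu$, its conditional law given $Y$ is therefore atomless. Applying the conditional distribution function to $\{\theta_0\}$ gives a uniform variable independent of $Y$.

Let $\hat b$ be the projection of $b$, under $\mu$, on the filtration of $Y$. The innovation $\beta=Y+\int\hat b$ is a Brownian motion and a function of $Y$. Finally, $\beta-x=\int(\hat b-b)$ and $|\hat b-b|\le\eps$.
\end{proof}

\begin{theorem}\label{approx}
Let $\Psi$ satisfy {\rm(Q)} and {\rm(D)}, and let $\gamma\in\Pi_c(\mu,\nu)$ satisfy $d_\Psi<\infty$ $\gamma$-a.s. For every $\eps>0$, there are a map $U\in\Ra$ and random paths $B,B'$, both of law $\mu$, such that
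$$(B,U(B'))\ \text{has law}\ \gamma,\qquad d_\Psi(B,B')\le\eps\quad\text{a.s.}$$
If $d_\infty\le M$ $\gamma$-a.s., one can also require $d_\infty(x,U(x))\le M+\eps$ $\mu$-a.s.
\end{theorem}
\begin{proof}
Let $(B,X)$ have law $\gamma$, and put $\eps'=\eps/(3\kappa)$. Propositions~\ref{seed} and~\ref{strong} give a strong seeded representation of $X$, with seeds $\xi$ and noise $B^\infty$, such that $d_\Psi(B,B^\infty)\le2\eps'$. In the bounded case its drift is at most $M+\eps'$. Write $X=\Phi(\xi,B^\infty)$.

Apply Lemma~\ref{hide} with $\eps'$. Choose distinct integers $n(i)$ with $2^{-n(i)}\le t_i$, and simulate the $i$th seed from the uniform variable of index $n(i)$. This gives a pair $(\tilde\xi,\beta)$ on $(W,\mu)$ with the law of $(\xi,B^\infty)$, in which $\tilde\xi_i$ is $\cF_{t_i}$-measurable. Since the representation is strong, $U=\Phi(\tilde\xi,\beta)$ belongs to $\Ra$.

On an extension of the original space, take $B'$ such that $(B',\xi,B^\infty)$ has the law of $(x,\tilde\xi,\beta)$. Then $X=U(B')$ and $d_\infty(B',B^\infty)\le\eps'$. Both bounds follow, using (\ref{norms}).
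\end{proof}

\section{Targets with an infinite gap}\label{s3}

We show that neither condition can be dropped. If (Q) fails, a cheap drift can record an additional process in the path of $X$. We choose a process which a Brownian filtration cannot carry while $X$ remains a semimartingale. If (D) fails, finiteness of the cost forces any drift to stay very close to the drift of $\nu$, and Tsirelson's obstruction persists.

\subsection{Costs of slow growth}
Let $Y=(Y^1,Y^2,Y^3)$ be Walsh's Brownian motion on three rays of equal weight, held at the origin until time $1/2$. Thus $Y^i$ is the distance to the origin when the process is on ray $i$, and is zero otherwise. Put $R=Y^1+Y^2+Y^3$. In the filtration of $Y$ one has the standard decomposition (see \cite{BPY,T2})
\begin{equation}\label{walsh}
Y^i_t=\int_0^t1_{\{Y^i_s>0\}}\,d\beta_s+A_t,\qquad i=1,2,3.
\end{equation}
Here $\beta$ vanishes up to time $1/2$ and is a Brownian motion afterwards. The continuous nondecreasing process $A$ does not depend on $i$, it grows only on $\{R=0\}$, and $A_1>0$ a.s.

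We use the following theorem of \cite{BEKSY}. \textit{Let $g$ be the end of an optional set in a Brownian filtration of any dimension. Let $\cF_g$, respectively $\cF_{g+}$, be generated by the values at $g$ of optional, respectively progressive, processes. Then $\cF_{g+}$ is generated by $\cF_g$ and at most one event.} The next lemma is a variant of the non-existence theorems of \cite{T2,BEKSY}, with a semimartingale in place of a martingale.

\begin{lemma}\label{nowalsh}
If a copy of $Y$ is adapted to $(\cF_t)$, the corresponding process $\beta$ is not an $(\cF_t)$-semimartingale.
\end{lemma}
\begin{proof}
Suppose it is. A bounded process which is predictable for the filtration of $Y$ has the same integral against $\beta$ in both filtrations, by the monotone class theorem. So (\ref{walsh}) holds in $(\cF_t)$.

Let $g_t=\sup\{r<t:R_r=0\}$. For a bounded predictable process $K$, the balayage formula reads
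$$K_{g_t}Y^i_t=\int_0^tK_{g_r}\,dY^i_r.$$
Since $Y^i$ vanishes on $\{R=0\}$, this is immediate for $K=1_{[0,T]}$ with $T$ a stopping time, and it extends by monotone classes (see \cite{RY}, VI.4).

Fix $1/2\le s<t\le1$. The ray occupied at time $t$ is the one entered just after $g_t$, so its index is $\cF_{g_t+}$-measurable. By the quoted theorem, this index a.s.\ equals the value at $g_t$ of one of two optional processes. These processes are predictable, because the filtration is Brownian. Choosing at each time an index different from both, we get a predictable $\{1,2,3\}$-valued process $k$ such that $Y_t$ is a.s.\ not on ray $k_{g_t}$.

Apply balayage to $Y^i$ with $K=1_{(s,1]}1_{\{k=i\}}$, and sum over $i$. The left side vanishes. Also $g_r=r$ at all but countably many zeros of $R$, hence for $dA$-a.e.\ $r$. We obtain
$$0=\int_s^tJ_r\,d\beta_r+A_t-A_s,\qquad 0\le J_r\le1_{\{R_r>0,\ g_r>s\}},$$
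with $J$ predictable. Summing over a partition of $[1/2,1]$ of mesh at most $1/n$ gives
$$A_1=-\int_{1/2}^1J^n_r\,d\beta_r,\qquad 0\le J^n_r\le1_{\{R_r>0,\ r-g_r<1/n\}}.$$
The integrands tend to $0$ pointwise. Dominated convergence for stochastic integrals yields $A_1=0$, a contradiction.
\end{proof}

\begin{proposition}\label{slow}
If {\rm(Q)} fails, there are $\nu$ and $\gamma\in\Pi_c(\mu,\nu)$ with $c_\Psi\le1$ $\gamma$-a.s., such that $\Ra$ is not empty but contains no $(\cF_t)$-semimartingale. In particular, $P^M_\Psi(\nu)=\infty$.
\end{proposition}
\begin{proof}
Consider the pairs $(q,O)$, where $q\in(1/2,1)$ is rational and $O$ belongs to a countable base of $\mathbb R^3$. Let $(q_n,O_n)$ run through each pair infinitely often, and put $E_n=\{Y_{q_n}\in O_n\}$. Since $\liminf_{s\to\infty}\Psi(s)/s^2=0$, we can choose $M_n\ge1$ such that, with $\Delta_n=n/M_n^2$,
$$M_{n+1}\ge100M_n,\qquad\Psi(M_n)\Delta_n\le2^{-n},\qquad I_n:=(q_n,q_n+\Delta_n]\subset[0,1].$$
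Put $b_t=M_n1_{E_n}$ if $n$ is the largest index with $t\in I_n$, and $b_t=0$ if there is no such index. Then $b$ is adapted to $Y$, and $\int_0^1\Psi(b_t)\,dt\le1$.

Complete $\beta$, by independent pieces, to a $d$-dimensional Brownian motion $B$ whose first coordinate has the increments of $\beta$ after time $1/2$. Let $X=B+e_1\int b$, where $e_1$ is the first basis vector. Let $\nu$ be the law of $X$, and $\gamma$ that of $(B,X)$. This plan is causal.

With $D_n=M_n\Delta_n=n/M_n$, we have
$$\big|X^1(I_n)-\beta(I_n)-D_n1_{E_n}\big|\le\sum_{m>n}D_m\le D_n/10.$$
Since $D_n=\sqrt{n\Delta_n}$, a.s.\ $|\beta(I_n)|\le D_n/4$ for large $n$. For such $n$, the event $E_n$ occurs exactly when $X^1(I_n)>D_n/2$. Each pair $(q,O)$ recurs with $\Delta_n\to0$, so $Y$ is adapted to the right-continuous filtration of $X$. So are $b$ and $\beta$.

If $U\in\Ra$, composing these functionals with $U$ gives $(\cF_t)$-adapted copies of $Y$, $b$ and $\beta$. For $t\ge1/2$ they satisfy $\beta_t=U^1_t-U^1_{1/2}-\int_0^tb_s\,ds$. By Lemma~\ref{nowalsh}, $U$ is not a semimartingale.

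To see that $\Ra\ne\emptyset$, follow the Brownian motion of Lemma~\ref{hide} up to time $1/2$. Then simulate all the later increments of $X$ from the variable $\xi_1$ of that lemma.
\end{proof}

\subsection{Costs of fast growth}

\begin{proposition}\label{fast}
If {\rm(Q)} holds and {\rm(D)} fails, there is $\nu$ equivalent to $\mu$ with $P_\Psi(\nu)<\infty$, $\Ra\ne\emptyset$ and $P^M_\Psi(\nu)=\infty$.
\end{proposition}
\begin{proof}
Let $\eta_n=4^{-n}$ for $n\ge1$. There is $M_n>0$ with $\Psi(M_n)<\infty$ and
$$\Psi((1+\eta_n)M_n)\ge\eta_n^{-2}(1+\Psi(M_n)),$$
since otherwise iterating the opposite inequality would give (D). Set
$$\Delta_n=\frac{\eta_n}{1+\Psi(M_n)},\qquad t_n=\sum_{m\ge n}\Delta_m,\qquad I_n=(t_{n+1},t_n],\qquad D_n=M_n\Delta_n.$$
Let $f_n(z)=\operatorname{sign}\sin(\pi z/(2D_n))$ and $s_n(y)=f_n(y^1(I_n))$. Define $v=M_ns_{n+1}e_1$ on $I_n$, and $v=0$ elsewhere. Then $\int_0^1\Psi(|v_t|)\,dt\le1$, and (Q) gives $\sum_nM_n^2\Delta_n<\infty$. By Girsanov's theorem, $v$ is the drift of a law $\nu$ equivalent to $\mu$, and $P_\Psi(\nu)\le1$. Theorem~\ref{approx}, applied with the function $s^2$, shows that $\Ra\ne\emptyset$. Since $v$ is odd, $\nu$ is symmetric, so each $s_n$ is a fair sign under $\nu$.

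Suppose that $X=U(B)=B+\int u$, with $U\in\Ra$, has finite cost. Write $s_n=s_n(X)$, and put $a=s_{n+1}u^1/M_n$ on $I_n$. By Lemma~\ref{jensen}, $E\int_{I_n}(a-1)\,dt=0$. Since $\Psi(s)/s$ is nondecreasing,
$$(a-1)^+\le\eta_n+\frac{|u|}{M_n}1_{\{|u|>(1+\eta_n)M_n\}}\le\eta_n+2\eta_n\Delta_n\Psi(|u|).$$
Hence $E\int_{I_n}|a-1|\,dt\le C\eta_n\Delta_n$, where constants do not depend on $n$. Therefore
$$E\big|X^1(I_n)-B^1(I_n)-s_{n+1}D_n\big|\le C4^{-n}D_n.$$
This error exceeds $2^{-n}D_n$ with probability at most $C2^{-n}$. As $D_n/\sqrt{\Delta_n}$ is bounded, the Gaussian variable $B^1(I_n)+D_n$ lies within $2^{-n}D_n$ of $2D_n\mathbb Z$ with probability at most $C2^{-n}$. Finally, $f_n(z+sD_n)=sf_n(z+D_n)$ for $s=\pm1$. With $\sigma_n=f_n(B^1(I_n)+D_n)$, these facts give
$$P(s_n\ne s_{n+1}\sigma_n)\le C2^{-n}.$$

Fix $n$ so large that $E|s_n-s_m\sigma_n\cdots\sigma_{m-1}|\le1/2$ for all $m>n$. Let $\mathcal T_m$ be generated by the increments of $B$ after $t_m$. The product $\sigma_n\cdots\sigma_{m-1}$ is $\mathcal T_m$-measurable, while $s_m$ is centred and independent of $\mathcal T_m$. Thus $E|E[s_n\mid\mathcal T_m]|\le1/2$. But $s_n$ is a function of $B$, so this quantity tends to $E|s_n|=1$ as $m\to\infty$. This is a contradiction.
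\end{proof}

\begin{remarkk}
Take $\Psi=0$ on $[0,1]$ and $\Psi=\infty$ elsewhere. We obtain a drift bounded by $1$ whose law is reached by no adapted shift of speed at most $1$. So $M+\eps$ cannot be replaced by $M$ in Theorem~\ref{approx}.
\end{remarkk}

\section{Stochastic differential equations as causal Monge problems}\label{s4}

We now combine the two preceding sections. Theorem~\ref{main} characterizes the integral costs without a gap, and relates the attainment of the Monge infimum to strong existence. Corollary~\ref{sobolev} treats the moments of the Sobolev distances, for which Lemma~\ref{jensen} is not available in general.

\begin{theorem}\label{main}
For a Young function $\Psi$, the following are equivalent:
\begin{enumerate}[(i)]
\item $P^M_\Psi(\nu)=P_\Psi(\nu)$ for every probability $\nu$ on $W$;
\item $P^M_\Psi(\nu)<\infty$ whenever $P_\Psi(\nu)<\infty$ and $\Ra\ne\emptyset$;
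\item $\Psi$ satisfies {\rm(Q)} and {\rm(D)}.
\end{enumerate}
Under {\rm(D)} alone, $P^M_\Psi(\nu)=P_\Psi(\nu)$ for every $\nu\ll\mu$.

Assume either {\rm(iii)}, or {\rm(D)} and $\nu\ll\mu$. If $\Psi$ is strictly convex and $P_\Psi(\nu)<\infty$, the causal Monge problem has a minimizer if and only if (\ref{sde}), with $v$ the drift of $\nu$, has a strong solution of law $\nu$. The minimizer is then unique.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Propositions~\ref{slow} and~\ref{fast}.

Assume (iii). We always have $P_\Psi\le P^M_\Psi$. Let $\gamma$ be a causal plan of finite cost, and apply Theorem~\ref{approx} with $\eps<1/2$. Write $U(B')=B+\int u=B'+\int u'$. Since
$$u'=(1-2\eps)u+\eps\,(2u)+\eps\,\frac{u'-u}{\eps}\qquad\text{and}\qquad\|u'-u\|_\Psi\le\eps,$$
convexity and (D) give
\begin{equation}\label{cost}
\int_0^1\Psi(|u'_t|)\,dt\le(1+C\eps)\int_0^1\Psi(|u_t|)\,dt+(C+1)\eps\quad\text{a.s.}
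\end{equation}
Taking expectations and letting $\eps\to0$ proves (i).

Assume only (D), with $\nu\ll\mu$ and $P_\Psi(\nu)<\infty$. The function $\Psi(s)+s^2$ satisfies (Q) and (D), and its Luxemburg norm is a.s.\ finite on the drift of $\nu$. Apply Theorem~\ref{approx} to this function and to the optimal plan $\gamma_\nu$. Then (\ref{cost}) holds again, and the values agree.

When the values agree, a Monge minimizer induces an optimal plan. In the strictly convex case this plan is $\gamma_\nu$, by Lemma~\ref{jensen}. Conversely, a map inducing $\gamma_\nu$ is a minimizer. Such a map exists exactly when there is a strong solution of law $\nu$.
\end{proof}

\begin{corollary}\label{sobolev}
Let $p,r\in[1,\infty]$. The equality
$$\inf_{U\in\Ra}\big\|d_p(\cdot,U(\cdot))\big\|_{L^r(\mu)}=\inf_{\gamma\in\Pi_c(\mu,\nu)}\|d_p\|_{L^r(\gamma)}$$
holds for every $\nu$ if and only if $2\le p<\infty$ or $p=r=\infty$.
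\end{corollary}
\begin{proof}
For $2\le p<\infty$, Theorem~\ref{approx} with $\Psi(s)=s^p$ gives $d_p(B',U(B'))\le d_p(B,U(B'))+\eps$ a.s., whence the equality. The case $p=r=\infty$ is the last assertion of that theorem. For $p<2$, Proposition~\ref{slow} gives a counterexample for every $r$.

Let $p=\infty$ and $r<\infty$. Let $\nu$ be the equal mixture of $\mu$ and of the law of Brownian motion with constant drift $Ke_1$. Choosing the drift by an initial coin gives a causal plan of cost $2^{-1/r}K$.

Let $X=U(B)$, with $U\in\Ra$, have finite cost. Let $\ell_t$ be the Lipschitz constant of $X-B$ on $[0,t]$. By Blumenthal's law, $\ell_{0+}$ is deterministic. Since $K/2=E[X^1_t-B^1_t]/t\le E\ell_t$, dominated convergence gives $\ell_{0+}\ge K/2$. Hence
$$\ell_1\ge\max(K/2,|X^1_1|)-|B^1_1|.$$
By Minkowski's inequality,
$$\|\ell_1\|_{L^r}\ge K\big(2^{-1}+2^{-r-1}\big)^{1/r}-2\|B^1_1\|_{L^r}.$$
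This bound does not depend on $U$, and it exceeds $2^{-1/r}K$ for large $K$.
\end{proof}

\begin{remarkk}
When $\Psi$ is not strictly convex, for instance when $\Psi(s)=s$, we have not determined for which targets the Monge infimum is attained.
\end{remarkk}

\end{document}
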